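# A Short Proof of the Tight Pseudo-Polynomial Approximation for Demand Strip Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that Demand Strip Packing (DSP) has a pseudo-polynomial $(5/4+\varepsilon)$-approximation. In this problem, items with widths and heights receive horizontal positions in a strip of width $W$, and the largest total height above any position is to be minimized. The theorem is due to Jansen, Rau and Tutas, who also showed that no ratio below $5/4$ is possible unless $P=NP$.

Their proof adapts the structure theory of geometric strip packing. We reorder only the items taller than a quarter of the optimum, and we add the narrow items among the rest in one greedy sweep. The proof is self-contained and uses neither linear programming nor another packing algorithm. The algorithm needs $O(n)+W^{2^{O(1/\varepsilon^4)}}$ operations.

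## 1 Introduction

An electrical grid has to be built for its peak load. Many tasks that draw power, such as charging a car, can run at any time of the day, and a smart grid can lower the peak by choosing when they start. We model a task as an item whose width is its duration and whose height is its power demand. A day has few time slots, so it is reasonable to allow running times that are polynomial in their number.

**Demand Strip Packing.** The strip consists of the *columns* $0,\dots,W-1$. The input is a set $\mathcal I$ of $n$ items, where item $i$ has a width $w(i)\in\{1,\dots,W\}$ and a height $h(i)>0$. A *packing* gives each item a start $\lambda(i)\in\{0,\dots,W-w(i)\}$. The item then *covers* the columns $\lambda(i),\dots,\lambda(i)+w(i)-1$. The *load* of a column is the total height of the items covering it. The *height* of a packing is its largest load, and $\mathrm{OPT}$ is the least possible height.

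For a set $X$ of items, $h(X)$ is its total height and $\operatorname{area}(X)=\sum_{i\in X}w(i)h(i)$. Note that $\operatorname{area}(\mathcal I)\le W\cdot\mathrm{OPT}$. Running times count arithmetic operations.

**Related Work.** DSP is a relaxation of Strip Packing, in which the items must be placed as disjoint rectangles. For that problem, Jansen and Thöle [12] obtained the ratio $3/2+\varepsilon$ in pseudo-polynomial time. Nadiradze and Wiese [13] lowered it to $7/5+\varepsilon$. Gálvez et al. [5] and Jansen and Rau [9] reached $4/3+\varepsilon$, and Jansen and Rau [10] finally reached $5/4+\varepsilon$, matching the lower bound of Henning et al. [8]. These guarantees do not transfer to DSP, since the two optima can differ by a factor of $5/4$ [1].

For DSP in polynomial time, Deppert et al. [2] and Gálvez et al. [6] gave $(5/3+\varepsilon)$-approximations in 2021. Eberle et al. [4] later achieved the tight ratio $3/2+\varepsilon$. The pseudo-polynomial case was settled in 2024 by Jansen, Rau and Tutas [11], and we know of no other proof of their upper bound. Their proof has thirteen lemmas and seven classes of items. It slices narrow items, fuses the slices into pseudo items, and reorders these together with the tall items, using up to eighteen subareas per box. It also needs two configuration LPs, a case analysis that finds room for left-over items, and two classical packing algorithms.

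**Our Contribution.** We reprove the upper bound of [11] with the same ratio and within the same time bound. Three changes make the proof short.

- *Narrow items are never restructured.* If the other items lie under a profile with few steps, narrow items of height at most $\mathrm{OPT}/4$ can be added greedily. This removes the slices, the pseudo items and the left-over items.
- *Three rows of tall items reduce to two.* We distribute the tall items to three lanes so that the middle lane, together with either outer lane, leaves $\mathrm{OPT}/4$ free (Lemma 3). One permutation then gives at most three intervals, in each of which only two lanes interact (Lemma 4).
- *One width threshold suffices.* An averaging argument bounds the total height of the wide items (Lemma 2). There are no medium items, and one dynamic program places all tall and wide items.

Several ingredients come from earlier work. Adding narrow items greedily, with an area argument, was used for DSP by Gálvez et al. [6]. It is a form of list scheduling [7], and Eberle et al. [4] use a related step to avoid medium items. Arranging tall items on three levels and spending the extra quarter to decouple one level is due to Jansen and Rau [10], and Lemma 4 condenses their reordering. The view of sliced tall items as a three-machine schedule appears in [11, Lemma 8], and gathering the jobs that need several machines goes back to Du and Leung [3]. Lemma 5 is a compact version of the two-row sorting of [13, 9]. The rounding and the dynamic program are standard.

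**Structure of the document.** Section 2 recalls the lower bound for context. Section 3 contains the algorithm and its complete analysis, and does not depend on Section 2.

## 2 Inapproximability of DSP below 5/4

Nothing in this section is new.

**Theorem 1 ([11]).** *Unless $P=NP$, no pseudo-polynomial algorithm for DSP has a ratio below $5/4$.*

*Proof.* Henning et al. [8] proved that the following problem is strongly NP-complete. Each job $j$ needs any $q(j)$ out of four identical machines for $p(j)$ consecutive time slots, and we ask whether all jobs can finish by time $W$.

Turn job $j$ into an item of width $p(j)$ and height $q(j)$. A schedule gives a packing of height at most $4$. Conversely, such a packing gives a schedule if we hand out free machines in order of start times. Heights are integers, so a ratio below $5/4$ decides whether $\mathrm{OPT}\le4$. ∎

## 3 A pseudo-polynomial (5/4 + ε)-approximation for DSP

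**Theorem 2.** *For every $\varepsilon\in(0,1]$, a deterministic algorithm computes a packing of height at most $(5/4+\varepsilon)\mathrm{OPT}$ in $O(n)+W^{2^{O(1/\varepsilon^4)}}$ operations. In particular, its running time is within the bound $O(n\log n)\cdot W^{O_\varepsilon(1)}$ of [11, Theorem 5].*

We may assume that $W\ge2$, that $\varepsilon\le1/4$, and that $1/\varepsilon$ is a power of two. It suffices to prove the ratio $5/4+10\varepsilon$. Put

$$N=4/\varepsilon,\qquad L=1200N^2/\varepsilon^2,\qquad U=4W^3/\varepsilon^2 .$$

We first introduce three notions.

*Intervals.* An interval is a set of consecutive columns, written $[a,b)$ or $[a,b-1]$. The *point* $x$ is the border between columns $x-1$ and $x$. An item *crosses* this point if it covers both columns.

*Boxes.* A box is an interval together with a height. Items *fill* the box if they all have this height and, side by side, cover exactly this interval. The intervals of different boxes may overlap.

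*Layouts.* A layout consists of a list of boxes, a partition of the strip into intervals called *windows*, and a *budget* $\beta_J$ for each window $J$. Budgets and box heights are integers in $[0,U]$. The *size* of a layout is its total number of windows and boxes. Its *profile* $P(x)$ is the budget of the window containing column $x$ plus the heights of all boxes containing $x$.

The algorithm has the following steps.

1. Round the heights to integers with sum at most $U$.
2. For $H=1,\dots,U$ in this order, and for $k=1,\dots,L$, classify the items as tall, wide or narrow, and run Steps 3 and 4.
3. Enumerate the layouts that are *good* for $H$ and $k$, as defined below.
4. For each of them, try to place the tall items in the boxes and the wide items within the budgets. Stop the whole search at the first success.
5. Add the narrow items greedily and return the packing.

### Step 1: Rounding

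**Lemma 1.** *In $O(n)+U^{O(1)}$ operations, we can scale the heights and then replace the instance by a rounded one with the following properties.*

1. *Its heights are positive integers with sum at most $U$.*
2. *Every range $(y/4,y]$ contains fewer than $N$ distinct heights.*
3. *Its optimum is at most $(1+2\varepsilon)(1+\varepsilon)\mathrm{OPT}$, and each of its packings yields a packing of the scaled instance that is no higher.*

*Proof.* Scale so that $h(\mathcal I)=W^3/\varepsilon^2$. Every item covers a column, so $\mathrm{OPT}\ge W^2/\varepsilon^2$.

Call an item *flat* if its height is below $1/\varepsilon$. For each width, stack the flat items of that width into bundles, closing a bundle as soon as its height reaches $1/\varepsilon$. Pad the last bundle to height $1/\varepsilon$ if necessary. Each bundle becomes a single item of height less than $2/\varepsilon$.

To bound the loss, fix an optimal packing. Let $y(w,x)$ be the total height of its flat items of width $w$ that start at $x$. For $x=0,1,\dots$, start bundles of width $w$ at $x$, in order of creation, as long as their total height is below $y(w,x)$. All bundles of width $w$ get placed, because those before the last one have total height less than $\sum_x y(w,x)$. Each of the at most $W^2$ values $y(w,x)$ is exceeded by less than $2/\varepsilon$. Hence every load grows by at most $2W^2/\varepsilon\le2\varepsilon\,\mathrm{OPT}$.

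All heights are now at least $1/\varepsilon$. Round each height in $[2^j,2^{j+1})$ up to a multiple of the integer $\varepsilon2^j$. This costs a factor of at most $1+\varepsilon$ and leaves at most $1/\varepsilon$ heights in each such range. A range $(y/4,y]$ meets at most three of these ranges. The sum of the heights is at most $(1+\varepsilon)(W^3/\varepsilon^2+W/\varepsilon)\le U$. ∎

From now on we work with the rounded instance. Its optimum $H^*$ is an integer in $[1,U]$.

### Step 2: Classifying the items

Given $H$ and $k$, we call an item $i$

- *tall* if $h(i)>H/4$,
- *wide* if $h(i)\le H/4$ and $w(i)>W/2^k$,
- *narrow* if $h(i)\le H/4$ and $w(i)\le W/2^k$.

Let $\mathcal W_k$ and $\mathcal N_k$ be the sets of wide and narrow items.

**Lemma 2.** *For $H=H^*$, some $k\in\{1,\dots,L\}$ satisfies $H+h(\mathcal W_k)\le 3\cdot2^kH/L$.*

*Proof.* Item $i$ lies in $\mathcal W_k$ only if $2^{-k}<w(i)/W$. These values $2^{-k}$ sum to at most $2w(i)/W$. Therefore

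$$\sum_{k=1}^L2^{-k}\bigl(H+h(\mathcal W_k)\bigr)\le H+\frac{2\operatorname{area}(\mathcal I)}{W}\le3H,$$

and some term is at most $3H/L$. ∎

### Step 3: Structuring an optimal packing

A layout is *good* for $H$ and $k$ if

$$\text{its size is at most }\varepsilon2^{k-1},\qquad \max_xP(x)\le\Bigl(\frac54+\varepsilon\Bigr)H,\qquad \sum_xP(x)+\operatorname{area}(\mathcal N_k)\le(1+\varepsilon)HW .$$

A packing of the tall and wide items *realizes* the layout if both of the following hold:

- The tall items can be partitioned into sets that fill the boxes, one set per box.
- For each window $J$, the wide items that meet $J$ have total height at most $\beta_J$.

Such a packing has load at most $P(x)$ in each column $x$.

We show that some good layout can be realized when $H=H^*$. Fix this value of $H$ for the rest of Step 3. Up to and including Lemma 6, we consider only the tall items, and loads count only these items. They have fewer than $N$ distinct heights by Lemma 1.

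A *lane* on an interval $J$ is a set of tall items that meet $J$ and share no column of $J$. We complete it with a *dummy* item of width $1$ and height $0$ on each uncovered column of $J$. For a lane $f$, let $f(x)$ be the height of its item in column $x$. To *reorder* a lane in an interval $I\subseteq J$ means to permute those of its items that are contained in $I$. Together they cover the same columns as before, and items that stick out of $I$ do not move.

We use the following fact twice. Values are counted with multiplicity.

**Observation 1.** *If two functions on a finite set satisfy $\varphi+\psi\le d$, then the $j$-th largest value of $\varphi$ plus the $j$-th smallest value of $\psi$ is at most $d$.*

Indeed, let $\alpha$ be the $j$-th largest value of $\varphi$. At least $j$ elements have $\varphi\ge\alpha$, and all of them have $\psi\le d-\alpha$.

**Setting for Lemmas 3–5.** Let $H/4<c\le H$ and $d=c-H/4$. Let $J$ be an interval in which the load is at most $c$, and suppose that every item meeting $J$ has height at most $d$. Each column of $J$ is covered by at most three tall items.

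**Lemma 3.** *The items meeting $J$ can be partitioned into three lanes $f,m,g$ such that $f+m\le d$ and $g+m\le d$ on $J$.*

*Proof.* Cut $J$ into *segments* at every interior point that is crossed by at most one item. A segment then shares at most one item with the previous segment and at most one with the next. We treat the segments from left to right.

In a segment, scan the items from left to right and put each into the first free lane. This uses no more lanes than the largest number of items in a column. If no column of the segment has three items, let $m$ be an unused lane. Otherwise, let $m$ be one of the three lanes that contains neither shared item. Name the other two lanes $f$ and $g$ so that the item shared with the previous segment keeps its lane. This defines three lanes on all of $J$.

Consider a column $x$. If $m(x)=0$, both inequalities hold because all heights are at most $d$. Otherwise, the segment of $x$ has a column with three items. Let $y$ be such a column nearest to $x$, and walk from $x$ to $y$. Each column that we leave has at most two items, and each point that we pass is crossed by at least two. So no item is lost on the way, and every item covering $x$ also covers $y$. All three lanes have a tall item at $y$, and hence

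$$f(x)+m(x)\le f(y)+m(y)\le c-g(y)<d .$$

The same argument applies to $g+m$. ∎

Call an interval *$f$-safe* if $f+m\le d$ and $g\le H/2$ on it. Call it *$g$-safe* if $g+m\le d$ and $f\le H/2$ on it. In either case the interval is *safe*, and its load is at most

$$d+H/2=c+H/4. \tag{1}$$

In an $f$-safe interval the order of lane $g$ is irrelevant, so only two lanes interact.

**Lemma 4.** *The lanes of Lemma 3 can be reordered in $J$ so that $J$ splits into at most three safe intervals.*

*Proof.* Call an item *huge* if its height exceeds $H/2$. No column has two huge items. Wherever $f$ or $g$ has a huge item, we have $m<d-H/2\le H/4$ and therefore $m=0$.

If $f$ or $g$ has no huge item, then $J$ is already safe. Otherwise, let $s$ be the first column of $J$ in which one of them has a huge item. By symmetry, assume that this lane is $f$. Let $t-1$ be the last column of $J$ in which $g$ has a huge item. The parts of $J$ before and after $[s,t)$ are $f$-safe, and we leave them unchanged.

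Let $z$ be the item of $g$ in column $s$, possibly a dummy, and let $u$ be the point where it ends. Let $v$ be the first point at or after $u$ that no item of $m$ crosses. Partition the columns of $[s,t)$ into four sets:

- $F$, the columns where $f$ is huge,
- $G$, the columns where $g$ is huge,
- $A$, the remaining columns to the left of $v$,
- $B$, the remaining columns to the right of $v$.

The item $z$ is not huge, and $m>0$ on $[u,v)$. So $G$ lies to the right of $v$, and $[s,v)\subseteq F\cup A$. We have $m=0$ on $F\cup G$, which includes the columns $s$ and $t-1$, and no item of $m$ crosses $v$. Thus every item of $m$ that meets $[s,t)$ lies within one of the four sets.

Arrange the items meeting $[s,t)$ from left to right as follows.

- **Lane $f$:** the huge items, then the other items, each group in its old order.
- **Lane $m$:** the dummies from $F$, then the items from $A$ in their old order, then the items from $B$ by increasing height, then the dummies from $G$.
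- **Lane $g$:** the item $z$, then the other non-huge items by decreasing height, then the huge items in their old order.

In $f$ and in $g$, the first and the last item keep their places. So no item that sticks out of $[s,t)$ moves. Put

$$r=s+|F|+|A|=t-|G|-|B|,$$

and note that $r\ge v\ge u$.

*The interval $[s,r)$ is $f$-safe.* Lane $g$ has no huge item here. On the first $|F|$ columns we have $m=0$ and $f\le d$. On the next $|A|$ columns, both $f$ and $m$ show their old values on $A$ in the old order. For $f$ this holds because $A$ lies to the left of $B\cup G$. Hence $f+m\le d$ on these columns too.

*The interval $[r,t)$ is $g$-safe.* Lane $f$ has no huge item here. On the last $|G|$ columns we have $m=0$ and $g\le d$. Each other column has the form $t-|G|-j$ with $1\le j\le|B|$. There, $m$ shows its $j$-th largest old value on $B$. Since $r\ge u$, lane $g$ shows its $j$-th smallest old value on $[u,t)\setminus G$. This set contains $B$, so that value is at most the $j$-th smallest old value of $g$ on $B$. Observation 1, applied on $B$, gives $g+m\le d$.

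Cutting $J$ at $r$ and $t$ proves the lemma. ∎

**Lemma 5.** *The lanes can be reordered in a safe interval $I$ so that $I$ stays safe and the tall items contained in $I$ fill at most $15N^2$ boxes.*

*Proof.* Let $I=[a,b)$ be $f$-safe; the other case is symmetric. We choose a few columns as *anchors*. The remaining columns of $I$ form maximal intervals, which we call *gaps*. In each gap we sort each lane by height. For $g$ the direction does not matter. For $f$ and $m$ we use the following rule.

*Sorting between two anchors.* Let $x<y$ be columns such that, on $[x,y]$, lane $f$ is maximal at $x$ and lane $m$ is maximal at $y$. In the gap between $x$ and $y$, sort $f$ by decreasing and $m$ by increasing height. We claim that $f+m\le d$ still holds on $[x,y]$.

Let $p$ be the item of $m$ at $x$, and let $q$ be the item of $f$ at $y$. Neither moves. On the columns of $[x,y]$ covered by $p$, we have $f+m\le f(x)+m(x)\le d$ in any order. On those covered by $q$, we have $f+m\le f(y)+m(y)\le d$. For the other columns, pretend that $p$ and $q$ have height $0$. Then $f+m\le d$ holds before sorting. After sorting, $f$ is non-increasing and $m$ is non-decreasing on all of $[x,y]$. Observation 1 proves the claim. The rule also applies with $f$ and $m$ exchanged.

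*Choosing the anchors.* All anchors are chosen before any sorting. Let $x_0$ be a column where $f$ is maximal on $I$. Given $x_j$, consider lane $m$ if $j$ is even and lane $f$ if $j$ is odd. Let $x_{j+1}$ be the last column where this lane attains its maximum on $[x_j,b)$.

If $x_{j+1}>x_j$, the rule applies to these two columns, and we continue. If $x_{j+1}=x_j$, we stop. In that case both lanes attain their maxima on $[x_j,b)$ in the same column, so every order of the final gap keeps $f+m\le d$.

We always take the last maximum, so $m(x_1)>m(x_3)>\cdots$ and $f(x_2)>f(x_4)>\cdots$ along the anchors. Each lane takes at most $N$ values, including $0$. Hence at most $2N$ anchors lie to the right of $x_0$. The mirrored construction handles the part to the left of $x_0$.

*Counting.* There are at most $4N+1$ anchors and $4N+2$ gaps. In one lane, the tall items contained in a gap fill at most $N-1$ boxes. Every other tall item contained in $I$ covers an anchor and gets its own box. Each of the three lanes thus needs at most $(4N+2)(N-1)+4N+1\le5N^2$ boxes. ∎

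We now drop the assumption that all heights are at most $d$.

**Lemma 6.** *Let $J$ be an interval in which the tall items have load at most $c\le H$. The tall items contained in $J$ can be moved within $J$ so that they fill at most $91N^2$ boxes and the load of all tall items is at most $c+H/4$ on $J$.*

*Proof.* We may assume that some tall item meets $J$, so $c>H/4$. Call a tall item *solitary* if its height exceeds $d=c-H/4$. It shares no column of $J$ with another tall item.

Put the solitary items contained in $J$ side by side, sorted by height, beginning where the first of them began. To make room, slide each stretch that lay between two of them rigidly to the right. No item is cut, and the load stays at most $c$. The new block fills fewer than $N$ boxes.

Any other solitary item meeting $J$ covers an initial or a final part of $J$. So the columns of $J$ without a solitary item form at most two intervals. Apply Lemmas 3 and 4 to each of them, and then apply Lemma 5 to the at most six safe intervals. By (1), the load is at most $c+H/4$.

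At most $12$ tall items cross the at most four points where two safe intervals meet, and each gets its own box. The total number of boxes is at most $N+6\cdot15N^2+12\le91N^2$. ∎

**Lemma 7.** *For $H=H^*$ and the value $k$ from Lemma 2, some good layout can be realized.*

*Proof.* Fix an optimal packing. Scan the points $1,\dots,W-1$ and add up the heights of the wide items that start or end at the scanned points. Whenever the sum exceeds $\varepsilon H$, cut the strip at the current point and reset the sum to $0$. The resulting intervals are the windows. Each wide item is counted at most twice, so by Lemma 2 the number of windows is

$$K\le1+\frac{2h(\mathcal W_k)}{\varepsilon H}\le\frac{2\,(H+h(\mathcal W_k))}{\varepsilon H}\le\frac{6\cdot2^k}{\varepsilon L}.$$

Let $\beta_J$ be the total height of the wide items that meet the window $J$, and let $\ell(x)$ be the load of the wide items in column $x$. A wide item that meets $J$ either covers all of $J$, or starts or ends at an interior point of $J$. Items of the second kind have total height at most $\varepsilon H$. Thus

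$$\beta_J\le\ell(x)+\varepsilon H\qquad\text{for all }x\in J. \tag{2}$$

Let $c_J\le H$ be the largest load of the tall items in $J$. Using (2) in a column where it is attained gives $\beta_J+c_J\le(1+\varepsilon)H$.

Apply Lemma 6 to every window $J$ with $c=c_J$. Each application leaves the other windows unchanged. At most three tall items cross each window border, and each of them gets its own box. This defines a layout and a packing that realizes it. We check that the layout is good.

- Its size is at most $(1+3+91N^2)K\le100N^2K\le\varepsilon2^{k-1}$, by the choice of $L$.
- On a window $J$, we have $P\le\beta_J+c_J+H/4\le(5/4+\varepsilon)H$.
- The boxes contribute exactly the area of the tall items to $\sum_xP(x)$. By (2), the budgets contribute at most $\operatorname{area}(\mathcal W_k)+\varepsilon HW$. Hence $\sum_xP(x)+\operatorname{area}(\mathcal N_k)\le\operatorname{area}(\mathcal I)+\varepsilon HW\le(1+\varepsilon)HW$. ∎

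### Step 4: Placing the tall and wide items

A dynamic program decides whether a given layout of size $S$ can be realized. A state records, for each box, the total width assigned to it, and for each window, the total height of the wide items that meet it.

We begin with the zero state and process the tall and wide items one at a time. A tall item chooses a box of its own height and adds its width to that entry. A wide item chooses a start and adds its height to the entry of every window that it meets. We discard states that exceed a box width or a budget.

The layout can be realized exactly if, in some final state, every box entry equals the width of that box. Tracing back the choices then gives the packing. There are at most $U$ items, at most $(U+1)^S$ states, and at most $W+S$ choices per item. The program therefore takes $U^{O(S)}$ operations.

### Step 5: Placing the narrow items

The next lemma holds for all $H$ and $k$. It adds items only to columns whose load is at most about $H$. For this reason, its loss of $H/4$ does not add to the loss in Lemma 6.

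**Lemma 8.** *A packing that realizes a good layout can be extended, in time polynomial in $U$ and the size of the layout, to a packing of all items with height at most $(5/4+3\varepsilon)H$.*

*Proof.* The ends of the windows and boxes cut the strip into at most $\varepsilon2^k$ *pieces*, and $P$ is constant on each piece. Call a column $x$ *open* if its piece has at least $W/2^k$ columns from $x$ onward. A narrow item that starts in an open column stays within its piece. Each piece has at most $W/2^k$ columns that are not open, so at least $(1-\varepsilon)W$ columns are open.

Let the *level* of a column $x$ be $P(x)$ plus the load of the narrow items placed so far. The level is an upper bound on the load, and initially it is at most $(5/4+\varepsilon)H$. Visit the open columns from left to right. While the current column $x$ has level at most $(1+3\varepsilon)H$ and a narrow item remains, start such an item at $x$.

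All narrow items placed so far start at or before $x$. Hence no later column of the same piece has a higher level than $x$. Each column covered by the new item therefore ends up with level at most $(1+3\varepsilon)H+H/4$.

Suppose that an item remains at the end. Then every open column has level above $(1+3\varepsilon)H$. Since $\varepsilon\le1/4$, this gives

$$\sum_xP(x)+\operatorname{area}(\mathcal N_k)>(1-\varepsilon)(1+3\varepsilon)HW\ge(1+\varepsilon)HW,$$

which is impossible for a good layout. ∎

**Approximation ratio.** By Lemma 7, the search in Steps 2–4 succeeds for some $H\le H^*$. By Lemmas 8 and 1, the returned packing has height at most

$$\Bigl(\frac54+3\varepsilon\Bigr)(1+2\varepsilon)(1+\varepsilon)\,\mathrm{OPT}\le\Bigl(\frac54+10\varepsilon\Bigr)\mathrm{OPT}.$$

**Running time.** Rounding and unpacking the bundles take $O(n)+U^{O(1)}$ operations. There are $UL$ pairs $(H,k)$. A good layout has size at most $2^L$, so it is described by $O(2^L)$ integers in $[0,U]$. Enumerating these descriptions, testing whether they are good, and running Steps 4 and 5 take $U^{O(2^L)}$ operations in total. Since $W\ge2$, we have $U\le W^{O(\log(1/\varepsilon))}$. With $L=O(1/\varepsilon^4)$, the total is $O(n)+W^{2^{O(1/\varepsilon^4)}}$. Theorem 2 follows. ∎

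## 4 Conclusion

The tight pseudo-polynomial ratio for DSP requires reordering only the items taller than $\mathrm{OPT}/4$. The wide items enter the analysis through their total height per window, and the narrow items through their area. The greedy step relies on the fact that DSP constrains only column loads, so the argument does not reprove the geometric result of [10].

Our exponent of $W$ is singly exponential in a power of $1/\varepsilon$, whereas the parameters chosen in [11] lead to a doubly exponential bound. We leave open whether an exponent polynomial in $1/\varepsilon$ is possible.
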